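\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{neg}
\DeclareMathOperator{\wt}{ex}
\DeclareMathOperator{\sinc}{sinc}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[An asymptotic Stanley--Gasharov theorem]{An asymptotic Stanley--Gasharov theorem via roots of independence polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley and Gasharov conjectured that claw-free graphs have Schur positive chromatic symmetric functions. This was recently disproved. We show that the conjecture and its converse hold asymptotically for clique blow-ups. In a generic large blow-up of a claw-free graph, the negative coefficients carry an exponentially small share of the total weight, in the Schur basis and even in the elementary basis. For a graph with a claw this share can tend to infinity. An example shows that genericity is necessary. Our main tool extends the Chudnovsky--Seymour theorem to complex vertex weights: the moduli of the reciprocal roots of the independence polynomial of a claw-free graph add up to at most the sum of the moduli of the weights.
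\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ denotes a simple graph on the vertex set $[k]=\{1,\ldots,k\}$. A function $\kappa:[k]\to\NN$ is a \emph{proper coloring} if it gives different values to adjacent vertices.

\begin{defn}[\cite{stanley95}]
The \emph{chromatic symmetric function} of $G$ is
\[
X_G=\sum_{\kappa\text{ proper}}x_{\kappa(1)}\cdots x_{\kappa(k)}.
\]
\end{defn}

We are interested in which graphs make $X_G$ a nonnegative combination of the Schur functions $s_\lambda$, or of the elementary symmetric functions $e_\lambda$. Incomparability graphs of $(\mathbf 3+\mathbf 1)$-free posets are Schur positive by a theorem of Gasharov \cite{gasharov}, and $e$-positive by a theorem of Hikita \cite{hikita}. Pawlowski \cite{pawlowski} obtained other families by writing Schur coefficients as traces of products of positive semidefinite operators.

A graph is \emph{claw-free} if it has no induced $K_{1,3}$. The Stanley--Gasharov conjecture \cite[Conjecture 1.4]{stanley98} asserted that every claw-free graph is Schur positive. Matherne and Morales \cite{matherne-morales} and Prajapati \cite{prajapati} found counterexamples on 12 vertices, and Wang, Zhang and Zhao \cite{wzz} found infinite families. In the positive direction, Bayer, Castellano and Celano \cite{bcc} proved that the coefficient of $s_\lambda$ is nonnegative for all claw-free graphs when $\lambda_3\le1$.

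We will show that claw-freeness is nevertheless exactly the right condition for an asymptotic form of positivity. Let $f^\lambda$ count standard Young tableaux of shape $\lambda$, and put $\lambda!=\prod_i\lambda_i!$. If $H$ has $n$ vertices and $X_H=\sum_\lambda a_\lambda s_\lambda=\sum_\lambda c_\lambda e_\lambda$, then taking the coefficient of $x_1\cdots x_n$ gives
\[
\sum_\lambda a_\lambda\frac{f^\lambda}{n!}=\sum_\lambda\frac{c_\lambda}{\lambda!}=1.
\]

\begin{defn}
The \emph{negative masses} of $H$ are
\[
\nm_s(H)=\sum_{a_\lambda<0}|a_\lambda|\frac{f^\lambda}{n!}\qquad\text{and}\qquad \nm_e(H)=\sum_{c_\lambda<0}\frac{|c_\lambda|}{\lambda!}.
\]
\end{defn}

The function $X_H$ is the Frobenius characteristic of a virtual $S_n$-module of dimension $n!$, and $n!\nm_s(H)$ is the dimension of its negative part. In particular $H$ is Schur positive exactly when $\nm_s(H)=0$. We always have $\nm_s(H)\le\nm_e(H)$.

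\begin{defn}
For $\alpha\in\ZZ_{\ge0}^k$, the \emph{blow-up} (or \emph{clan graph}) $G[\alpha]$ is obtained by replacing each vertex $v$ with a clique of size $\alpha_v$, and completely joining the cliques of adjacent vertices. We write $n=\sum_v\alpha_v$. Let $\Delta=\{r\in\RR_{>0}^k:\sum_vr_v=1\}$. A sequence of blow-ups has \emph{proportions} $r\in\Delta$ if $n\to\infty$ and $\alpha/n\to r$.
\end{defn}

Blow-ups of claw-free graphs are claw-free, so the Stanley--Gasharov conjecture predicted $\nm_s(G[\alpha])=0$ for them. The following is our main result.

\begin{thm}[cf.\ Theorems~\ref{thm:claw} and~\ref{thm:generic}]\label{thm:main}
Let $G$ be a graph.
\begin{enumerate}[(a)]
\item If $G$ is claw-free, then for every $r\in\Delta$ outside a proper algebraic subset there is $c>0$ such that blow-ups with proportions $r$ eventually satisfy
\[
\nm_s(G[\alpha])\le\nm_e(G[\alpha])\le e^{-cn}.
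\]
\item If $G$ is not claw-free, then for every $r$ in a nonempty open subset of $\Delta$, blow-ups with proportions $r$ satisfy $\nm_s(G[\alpha])\to\infty$.
\end{enumerate}
\end{thm}

There is a similar dichotomy for the worst blow-up on $n$ vertices. Its negative mass is at most polynomial in $n$ if $G$ is claw-free, and at least exponential otherwise (Theorems~\ref{thm:uniform} and~\ref{thm:claw}). The exceptional set in part (a) cannot be removed: in Section~\ref{sec:exceptional} we give a claw-free graph whose uniform blow-ups have $\nm_s$ bounded away from zero.

Both the exceptional set and the partitions which carry the mass can be described explicitly. Let $d$ be the independence number of $G$. For $w\in\CC^k$, define $\epsilon(w)=(\epsilon_1(w),\ldots,\epsilon_d(w))$, up to order, by factoring the \emph{independence polynomial}:
\[
\sum_{J\text{ independent}}x^{|J|}\prod_{v\in J}w_v=\prod_{i=1}^d(1+\epsilon_i(w)x).
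\]
Part (a) holds whenever the $\epsilon_i(r)$ are distinct. For connected $G$ we prove that the coefficients of $e_\lambda$ and $s_{\lambda'}$ are then strictly positive for \emph{every} $\lambda$ with at most $d$ parts and $\lambda/n$ near $\epsilon(r)$, once $n$ is large. All other coefficients together have exponentially small mass.

\begin{ex}
The \emph{net}, a triangle with a pendant vertex at each corner, is claw-free but not $e$-positive \cite{stanley95}. Give the corners positive weights $t_j$ and the pendant vertices positive weights $y_j$. If the $y_j$ are distinct, the $\epsilon_i$ are the three distinct solutions of $\sum_jt_j/(z-y_j)=1$. So blow-ups of the net whose pendant cliques have distinct proportions are $e$-positive up to exponentially small mass.
\end{ex}

Stanley observed that his conjecture would make the independence polynomial of a claw-free graph real-rooted \cite{stanley98}, and Chudnovsky and Seymour proved this consequence directly \cite{chudnovsky-seymour}. Real-rootedness implies positivity only for certain averages of the $X_{G[\alpha]}$; see Siegl \cite{siegl} for recent work from this point of view. To isolate a single blow-up from the average we need control of complex weights.

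\begin{thm}[cf.\ Theorem~\ref{thm:roots}]\label{thm:roots-intro}
A graph $G$ is claw-free if and only if
\[
\sum_{i=1}^d|\epsilon_i(w)|\le\sum_{v=1}^k|w_v|\qquad\text{for all }w\in\CC^k.
\]
\end{thm}

Since $\sum_i\epsilon_i(w)=\sum_vw_v$, for nonnegative $w$ this inequality is the weighted Chudnovsky--Seymour theorem, which is an input to our proof. We use the Helton--Vinnikov theorem to realize the numbers $\pm\sqrt{\epsilon_i(w)}$ as the eigenvalues of $A+\ii B$ for real symmetric matrices $A$ and $B$. The hyperbolic polynomial involved was studied by Amini \cite{amini}, and transferring matrix inequalities to hyperbolic polynomials in this way is a technique of Gurvits \cite{gurvits}. The main step is to show that $A$ and $B$ do not commute, which uses claw-freeness a second time. This makes the inequality strict, and a saddle point argument then gives Theorem~\ref{thm:main}(a).

Our asymptotic results concern blow-ups of a fixed graph. For an arbitrary claw-free graph $H$ on $n$ vertices we obtain only $1+2\nm_e(H)\le n^n/n!$, and we do not know whether a subexponential bound holds.

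\section{Roots of independence polynomials}\label{sec:roots}

\subsection{Symmetric matrices}
We will use two known theorems.

\begin{thm}[\cite{chudnovsky-seymour,engstrom}; see also \cite{leake-ryder}]\label{thm:cs}
If $G$ is claw-free and $w\in\RR_{\ge0}^k$, then every $\epsilon_i(w)$ is real and nonnegative.
\end{thm}

If all the weights are positive then so are the $\epsilon_i(w)$, because their product is positive. In that case we list them in decreasing order.

\begin{thm}[\cite{helton-vinnikov,lpr}]\label{thm:hv}
Let $h\in\RR[x,s,t]$ be homogeneous of degree $m$ with $h(1,0,0)=1$. Suppose that $x\mapsto h(x,s,t)$ has only real roots for all real $s,t$. Then $h=\det(xI-sA-tB)$ for some real symmetric $m\times m$ matrices $A,B$.
\end{thm}

\begin{lem}\label{lem:matrices}
Let $G$ be claw-free and $a,b\in\RR^k$. There are real symmetric $2d\times2d$ matrices $A,B$ such that for all $s,t\in\CC$, the eigenvalues of $sA+tB$ are $\pm\sqrt{\epsilon_i(w)}$, where $w_v=(sa_v+tb_v)^2$. Moreover, $\tr A^2=2\sum_va_v^2$ and $\tr B^2=2\sum_vb_v^2$.
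\end{lem}

\begin{proof}
By Theorem~\ref{thm:cs}, we may apply Theorem~\ref{thm:hv} to
\begin{equation}\label{eq:h}
h(x,s,t)=\sum_{J\text{ independent}}(-1)^{|J|}x^{2d-2|J|}\prod_{v\in J}(sa_v+tb_v)^2=\prod_{i=1}^d(x^2-\epsilon_i(w)).
\end{equation}
The traces come from $\tr(sA+tB)^2=2\sum_i\epsilon_i(w)=2\sum_vw_v$.
\end{proof}

Theorem~\ref{thm:hv} gives no combinatorial description of $A$ and $B$, but we can still tell when they fail to commute.

\begin{lem}\label{lem:commute}
In Lemma~\ref{lem:matrices}, suppose that $G$ is connected, that each vector $(a_v,b_v)$ is nonzero, and that $AB=BA$. Then the vectors $(a_v,b_v)$ are all parallel.
\end{lem}

\begin{proof}
Write $L_v=sa_v+tb_v$, and let $\|L\|$ be the Euclidean norm of a linear form. Put
\[
E_j=\sum_{\substack{J\text{ independent}\\|J|=j}}\ \prod_{v\in J}L_v^2.
\]
Diagonalizing $A$ and $B$ simultaneously factors \eqref{eq:h} into real linear forms. Since $h$ is even in $x$ and $E_d\neq0$, we get $h=\prod_{i=1}^d(x^2-M_i^2)$ for nonzero real linear forms $M_i(s,t)$. Thus
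\begin{equation}\label{eq:E}
E_j=e_j(M_1^2,\ldots,M_d^2)\qquad\text{for all }j.
\end{equation}
The case $j=1$ gives $\sum_i\|M_i\|^2=\sum_v\|L_v\|^2$.

Let $\ell$ be a line through the origin of $\RR^2$, and take $0\ne z\in\ell$. Let $V_\ell=\{v:L_v(z)=0\}$, and let $m=m_\ell$ be the number of $i$ with $M_i(z)=0$. The nonempty sets $V_\ell$ partition $[k]$; call them \emph{classes}. By \eqref{eq:E} we have $E_{d-m}(z)>0$ and $E_{d-m+1}(z)=0$, so $G-V_\ell$ has independence number $d-m$.

Now evaluate \eqref{eq:E} for $j=d-m+1$ at $z+\eta z'$, where $z'$ is a unit normal to $\ell$, and compare coefficients of $\eta^2$. The result is
\[
\sum_{v\in V_\ell}\|L_v\|^2\sum_K\prod_{u\in K}L_u(z)^2=E_{d-m}(z)\sum_{i:\,M_i(z)=0}\|M_i\|^2,
\]
where $K$ runs over the maximum independent sets of $G-V_\ell$ containing no neighbor of $v$. The sum over $K$ is at most $E_{d-m}(z)$, and therefore
\[
\sum_{i:\,M_i(z)=0}\|M_i\|^2\le\sum_{v\in V_\ell}\|L_v\|^2.
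\]
These inequalities add up over $\ell$ to an equality, so each is an equality. Hence no maximum independent set of $G-V_\ell$ contains a neighbor of $V_\ell$.

Let $J$ be any maximum independent set of $G$. Then $|J\setminus V_\ell|\le d-m_\ell$, so $|J\cap V_\ell|\ge m_\ell$ for all $\ell$. As $\sum_\ell m_\ell=d$, equality holds, and $J\setminus V_\ell$ is a maximum independent set of $G-V_\ell$. We conclude that
\begin{equation}\label{eq:class}
\text{\emph{a vertex of a maximum independent set has no neighbor outside its class.}}
\end{equation}

Suppose there are at least two classes. By connectivity some edge $uv$ joins different classes, and $u\notin J$ by \eqref{eq:class}. By maximality $u$ has a neighbor in $J$. If it has only one, exchanging that neighbor for $u$ gives a maximum independent set containing $u$, contrary to \eqref{eq:class}. So $u$ has two neighbors in $J$. By \eqref{eq:class} they lie in the class of $u$ and are not adjacent to $v$. Together with $u$ and $v$ they induce a claw, a contradiction.
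\end{proof}

\subsection{Complex weights}

\begin{thm}\label{thm:roots}
If $G$ is claw-free, then $\sum_i|\epsilon_i(w)|\le\sum_v|w_v|$ for all $w\in\CC^k$. If $G$ is also connected and no $w_v$ is zero, then equality holds only when all $w_v$ have the same argument.
\end{thm}

\begin{proof}
Choose $a,b\in\RR^k$ with $w_v=(a_v+\ii b_v)^2$. Take $A,B$ from Lemma~\ref{lem:matrices} and set $C=A+\ii B$. Schur's inequality says that the squared moduli of the eigenvalues of $C$ add up to at most $\tr C^*C$, with equality only if $C$ is normal \cite[Chapter 2]{horn-johnson}. Thus
\[
2\sum_i|\epsilon_i(w)|\le\tr A^2+\tr B^2=2\sum_v|w_v|.
\]
Normality of $C$ means $AB=BA$. Under the additional hypotheses, Lemma~\ref{lem:commute} then shows that the numbers $a_v+\ii b_v$ are real multiples of one another.
\end{proof}

\begin{ex}\label{ex:claw}
Suppose $G$ contains a claw. Put weight $1$ on the claw and $0$ elsewhere. The independence polynomial becomes $(1+x)^3+x$, which has positive derivative and hence two nonreal roots. So $\sum_i|\epsilon_i|>\sum_i\epsilon_i=\sum_v|w_v|$. This completes the proof of Theorem~\ref{thm:roots-intro}.
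\end{ex}

We also need an infinitesimal version of the strict inequality.

\begin{lem}\label{lem:hessian}
Let $G$ be connected and claw-free, let $r\in\RR_{>0}^k$, and let $\tau\in\RR^k$ be nonconstant. Put $w_v(s)=r_v(1+s\tau_v/2)^2$. For small real $s$, the numbers $\epsilon_i(w(s))$ can be labeled so as to be differentiable in $s$, and their logarithmic derivatives $\beta_i$ at $s=0$ satisfy
\[
\sum_i\epsilon_i(r)\beta_i^2<\sum_vr_v\tau_v^2.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:matrices} with $a_v=\sqrt{r_v}$ and $b_v=\tau_v\sqrt{r_v}/2$. By Rellich's theorem \cite[\S II.6]{kato}, the eigenvalues of $A+sB$ can be labeled analytically, and their derivatives at $0$ are the diagonal entries of $B$ in a suitable orthonormal eigenbasis of $A$. These derivatives are $\pm\beta_i\sqrt{\epsilon_i(r)}/2$. By Lemma~\ref{lem:commute}, $B$ is not diagonal in this basis. Therefore
\[
\tfrac12\sum_i\epsilon_i(r)\beta_i^2<\tr B^2=\tfrac12\sum_vr_v\tau_v^2.\qedhere
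\]
\end{proof}

\section{Chromatic symmetric functions of blow-ups}\label{sec:blowups}

\subsection{Negative mass}
If $F$ is a homogeneous symmetric function of degree $n$, then $F(\epsilon(w))$ is a homogeneous polynomial of degree $n$ in $w$, which Stanley calls the \emph{$G$-analogue} of $F$. We use square brackets for coefficients, $m_\lambda$ for monomial symmetric functions, and $\lambda'$ for the conjugate of $\lambda$. We also write $w^\alpha=\prod_vw_v^{\alpha_v}$ and $\alpha!=\prod_v\alpha_v!$.

\begin{lem}[\cite{stanley98}, \S2]\label{lem:coeff}
For any graph $G$,
\[
[e_\lambda]X_{G[\alpha]}=\alpha!\,[w^\alpha]m_\lambda(\epsilon(w))\qquad\text{and}\qquad[s_{\lambda'}]X_{G[\alpha]}=\alpha!\,[w^\alpha]s_\lambda(\epsilon(w)).
\]
\end{lem}

\begin{proof}
The color classes of a proper coloring of $G[\alpha]$ project to a sequence of independent sets of $G$ covering each $v$ exactly $\alpha_v$ times. Each such sequence comes from $\alpha!$ colorings. So $X_{G[\alpha]}=\alpha!\,[w^\alpha]\prod_{i,j}(1+\epsilon_i(w)x_j)$, and the dual Cauchy identities finish the proof.
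\end{proof}

Both coefficients vanish when $\lambda$ has more than $d$ parts, so in these formulas we regard $\lambda$ as a vector in $\RR^d$.

Let $\wt$ be the ring homomorphism on symmetric functions with $\wt(e_j)=1/j!$. In degree $n$ it is $1/n!$ times the coefficient of $x_1\cdots x_n$, so $\wt(s_\lambda)=f^\lambda/n!$. Define norms
\[
\|F\|_s=\sum_\lambda\big|[s_\lambda]F\big|\wt(s_\lambda)\qquad\text{and}\qquad\|F\|_e=\sum_\lambda\big|[e_\lambda]F\big|\wt(e_\lambda).
\]
Then $\|X_H\|_s=1+2\nm_s(H)$ and $\|X_H\|_e=1+2\nm_e(H)$. Since $e_\lambda$ is Schur positive, we have $\|e_\lambda\|_s=\wt(e_\lambda)$, and hence $\|F\|_s\le\|F\|_e$. Since the basis $\{e_\lambda\}$ is multiplicative, $\|FF'\|_e\le\|F\|_e\|F'\|_e$.

Let $U=\{\tau\in\RR^k:\tau_k=0\}$ and $\TT=\{\theta\in U:|\theta|\le\pi\}$. Here and below, $|\cdot|$ is the maximum norm on vectors, and products and exponentials of vectors are taken coordinatewise. For a homogeneous polynomial $P$ of degree $n$ and any $\rho\in\RR_{>0}^k$, Cauchy's formula reads
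\begin{equation}\label{eq:cauchy}
[w^\alpha]P=\frac{\rho^{-\alpha}}{(2\pi)^{k-1}}\int_\TT P(\rho e^{\ii\theta})e^{-\ii\alpha\cdot\theta}\,d\theta.
\end{equation}

\begin{thm}\label{thm:uniform}
If $G$ is claw-free, then every blow-up satisfies
\[
1+2\nm_e(G[\alpha])\le\frac{\alpha!\,n^n}{n!\,\alpha^\alpha}\le\binom{n+k-1}{k-1}.
\]
\end{thm}

\begin{proof}
After deleting vertices we may assume all $\alpha_v>0$. Put $p=\alpha/n$, and let $x_1\ge\cdots\ge x_d$ be the moduli of the $\epsilon_i(pe^{\ii\theta})$. For any set $S$ of partitions of $n$, Lemma~\ref{lem:coeff} and \eqref{eq:cauchy} give
\begin{equation}\label{eq:mass}
\sum_{\lambda\in S}\frac{\big|[e_\lambda]X_{G[\alpha]}\big|}{\lambda!}\le\frac{\alpha!}{n!\,p^\alpha}\max_{\theta\in\TT}\sum_{\lambda\in S}\frac{n!}{\lambda!}m_\lambda(x).
\end{equation}
If $S$ contains all partitions of $n$, the last sum is $(\sum_ix_i)^n$, which is at most $1$ by Theorem~\ref{thm:roots}. This proves the first inequality. The second holds because $n!\,p^\alpha/\alpha!$ is the largest of the $\binom{n+k-1}{k-1}$ terms in the multinomial expansion of $(\sum_vp_v)^n=1$.
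\end{proof}

\subsection{Graphs with a claw}
A theorem of Aissen, Schoenberg and Whitney says that if $\prod_i(1+\epsilon_ix)$ is a real polynomial and $s_\mu(\epsilon)\ge0$ for all $\mu$, then every $\epsilon_i$ is real and nonnegative \cite{asw}, \cite[Theorem 2.11]{stanley98}.

\begin{thm}\label{thm:claw}
If $G$ contains a claw, then the set of $r\in\Delta$ for which some $\epsilon_i(r)$ is not real is open and nonempty. Blow-ups with such proportions satisfy $\nm_s(G[\alpha])\to\infty$. Moreover, there is $c>0$ such that for all large $n$, some blow-up on $n$ vertices has $\nm_s(G[\alpha])\ge e^{cn}$.
\end{thm}

\begin{proof}
The first claim follows from Example~\ref{ex:claw} and continuity of roots. Fix such an $r$. By Lemma~\ref{lem:coeff}, the multinomial average of the blow-ups on $m$ vertices is
\[
Y_m=\sum_{\gamma_1+\cdots+\gamma_k=m}\frac{m!\,r^\gamma}{\gamma!}X_{G[\gamma]}=m!\sum_{\mu\vdash m}s_\mu(\epsilon(r))s_{\mu'}.
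\]
Put $Z_m=\|Y_m\|_s=\sum_{\mu\vdash m}f^\mu|s_\mu(\epsilon(r))|$. Without the absolute values this sum is $(\sum_i\epsilon_i(r))^m=1$. So $Z_m\ge1$ for all $m$, and $Z_m>1$ for some $m$ by the theorem just quoted.

The Littlewood--Richardson coefficients are nonnegative and satisfy $\sum_{\mu\vdash m,\,\nu\vdash m'}f^\mu f^\nu c^\lambda_{\mu\nu}=f^\lambda$. The triangle inequality therefore gives $Z_mZ_{m'}\le Z_{m+m'}$, so $Z_m$ grows exponentially. The last claim follows, since $Y_n$ is a convex combination of the $X_{G[\alpha]}$.

For any graph $H$ on $n$ vertices, the skewing operator $s_1^\perp$ sends $X_H$ to $\sum_vX_{H-v}$. By the branching rule, $\|s_1^\perp F\|_s\le n\|F\|_s$ in degree $n$. Iterating, the average of $X_{H'}$ over the induced subgraphs $H'$ on $m$ vertices has norm at most $\|X_H\|_s$. For blow-ups $H=G[\alpha]$ with proportions $r$, this average tends to $Y_m$. Hence $\liminf\|X_{G[\alpha]}\|_s\ge Z_m$ for every $m$.
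\end{proof}

\subsection{Generic blow-ups}

\begin{defn}
A vector $r\in\Delta$ is \emph{generic} if the numbers $\epsilon_i(r)$ are distinct.
\end{defn}

The discriminant of $\prod_i(z-\epsilon_i(w))$ is a homogeneous polynomial in $w$. It is nonzero, because if $w$ has distinct positive entries on a maximum independent set and vanishes elsewhere, then the $\epsilon_i(w)$ are those entries. So the nongeneric vectors form a proper algebraic subset of $\Delta$.

We first show that only small $\theta$ matter in \eqref{eq:cauchy}. This step does not need genericity.

\begin{lem}\label{lem:far}
Let $G$ be connected and claw-free, $r\in\Delta$, and $\delta>0$. There is $c>0$ such that whenever $n$ is large, $\lambda\vdash n$, and $(\rho,\lambda/n)$ is close enough to $(r,\epsilon(r))$,
\[
\big|m_\lambda(\epsilon(\rho e^{\ii\theta}))\big|,\ \big|s_\lambda(\epsilon(\rho e^{\ii\theta}))\big|\le e^{-cn}\epsilon(\rho)^\lambda\qquad\text{for all $\theta\in\TT$ with $|\theta|\ge\delta$}.
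\]
\end{lem}

\begin{proof}
Let $x_1\ge\cdots\ge x_d$ be the moduli of the $\epsilon_i(\rho e^{\ii\theta})$. Each monomial of $s_\lambda(x)$ is at most $x^\lambda$, and there are at most $(n+1)^{d^2}$ of them, counted with multiplicity. So it suffices to bound
\[
\prod_i\left(\frac{x_i}{\epsilon_i(\rho)}\right)^{y_i},\qquad\text{where }y=\lambda/n,
\]
by a constant less than $1$. At $(\rho,y)=(r,\epsilon(r))$, the weighted arithmetic-geometric mean inequality bounds this product by $\sum_ix_i$. For $\theta\ne0$ this is less than $1$, by Theorem~\ref{thm:roots}. The product is continuous in $(\theta,\rho,y)$, so the claim follows by compactness.
\end{proof}

\begin{thm}\label{thm:window}
Let $G$ be connected and claw-free, and let $r$ be generic. There is $\eta>0$ such that for all large $n$,
\[
[e_\lambda]X_{G[\alpha]}>0\qquad\text{and}\qquad[s_{\lambda'}]X_{G[\alpha]}>0
\]
whenever $|\alpha/n-r|<\eta$ and $\lambda\vdash n$ has at most $d$ parts and satisfies $|\lambda/n-\epsilon(r)|<\eta$.
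\end{thm}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. For complex $\tau$ near $0$, the $\epsilon_i(re^\tau)$ are holomorphic and nonzero, with strictly decreasing moduli. For $(p,y)$ near $(r,\epsilon(r))$, define
\[
\Phi_{p,y}(\tau)=\sum_iy_i\log\epsilon_i(re^\tau)-p\cdot\tau.
\]
This function is real for real $\tau$.

Fix $\tau\in U$, and let $\beta_i$ and $\gamma_i$ be the first and second derivatives of $\log\epsilon_i(re^{s\tau})$ at $s=0$. Differentiating $\sum_i\epsilon_i(re^{s\tau})=\sum_vr_ve^{s\tau_v}$ once and twice gives
\[
\sum_i\epsilon_i(r)\beta_i=r\cdot\tau\qquad\text{and}\qquad Q(\tau):=\sum_i\epsilon_i(r)\gamma_i=\sum_vr_v\tau_v^2-\sum_i\epsilon_i(r)\beta_i^2.
\]
So $0$ is a critical point of $\Phi_{r,\epsilon(r)}$, with Hessian $Q$. The curve $re^{s\tau}$ agrees to first order with the curve in Lemma~\ref{lem:hessian}, so $Q$ is positive definite on $U$.

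By the implicit function theorem, for $(p,y)$ near $(r,\epsilon(r))$ the restriction of $\Phi=\Phi_{p,y}$ to $U$ has a critical point $\tau_0$ near $0$. It depends continuously on $(p,y)$, and the Hessian $Q_{p,y}$ there is at least $Q/2$. Uniformly in $(p,y)$,
\begin{equation}\label{eq:taylor}
\Phi(\tau_0+\ii\theta)=\Phi(\tau_0)-\tfrac12Q_{p,y}(\theta)+O(|\theta|^3).
\end{equation}
Choose $\delta>0$ so small that for $|\theta|\le\delta$, the real part of \eqref{eq:taylor} is at most $\Phi(\tau_0)-Q(\theta)/8$.

Now let $p=\alpha/n$ and $y=\lambda/n$, and use \eqref{eq:cauchy} with $\rho=re^{\tau_0}$. Take $\eta$ small enough that Lemma~\ref{lem:far} applies and that the gaps $y_i-y_{i+1}$ are bounded below by a positive constant. For $|\theta|\le\delta$ and $\epsilon=\epsilon(\rho e^{\ii\theta})$, the definition of $m_\lambda$ and the bialternant formula give
\[
m_\lambda(\epsilon)=\epsilon^\lambda\big(1+O(e^{-cn})\big),\qquad s_\lambda(\epsilon)=\epsilon^\lambda\Big(\prod_{i<j}(1-\epsilon_j/\epsilon_i)^{-1}+O(e^{-cn})\Big)
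\]
for some $c>0$. Also $\rho^{-\alpha}e^{-\ii\alpha\cdot\theta}\epsilon^\lambda=r^{-\alpha}e^{n\Phi(\tau_0+\ii\theta)}$.

Discard the region $|\theta|\ge\delta$ using Lemma~\ref{lem:far}, and substitute $\theta=t/\sqrt n$. By \eqref{eq:taylor} and dominated convergence,
\[
[w^\alpha]m_\lambda(\epsilon(w))=\frac{r^{-\alpha}e^{n\Phi(\tau_0)}}{\sqrt{(2\pi n)^{k-1}\det Q_{p,y}}}\,(1+o(1))
\]
uniformly in $\alpha$ and $\lambda$. The same formula holds for $s_\lambda$, with the additional positive factor $\prod_{i<j}(1-\epsilon_j(\rho)/\epsilon_i(\rho))^{-1}$. The theorem now follows from Lemma~\ref{lem:coeff}.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:generic}
Let $G$ be claw-free and $r$ generic. There is $c>0$ such that blow-ups with proportions $r$ eventually satisfy $\nm_e(G[\alpha])\le e^{-cn}$.
\end{thm}

\begin{proof}
The normalized restriction of $r$ to each component of $G$ is generic. Also $X_{G[\alpha]}$ is a product over the components, and $\|\cdot\|_e$ is submultiplicative. So we may assume $G$ is connected.

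Take $\eta$ from Theorem~\ref{thm:window}, and let $S$ be the set of $\lambda\vdash n$ with at most $d$ parts and $|\lambda/n-\epsilon(r)|\ge\eta$. Eventually every negative coefficient is indexed by $S$. The first factor on the right of \eqref{eq:mass} is at most polynomial in $n$, so it suffices to show that
\begin{equation}\label{eq:tail}
\sum_{\lambda\in S}\frac{n!}{\lambda!}m_\lambda(x)
\end{equation}
is exponentially small, uniformly in $\theta$. As before, $x_1\ge\cdots\ge x_d$ are the moduli of the $\epsilon_i(pe^{\ii\theta})$, with $p=\alpha/n$.

Choose $\delta>0$ so that $\bar x=x/\sum_ix_i$ is within $\eta/2$ of $\epsilon(r)$ whenever $|\theta|<\delta$ and $p$ is near $r$. There are two cases.
\begin{itemize}
\item $|\theta|\ge\delta$: By Theorem~\ref{thm:roots} and compactness, $\sum_ix_i$ is at most a constant less than $1$ for $p$ near $r$. The sum \eqref{eq:tail} is at most $(\sum_ix_i)^n$.
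\item $|\theta|<\delta$: Let $\xi$ be a multinomial random vector with parameters $n$ and $\bar x$. Since $\sum_ix_i\le1$, the sum \eqref{eq:tail} is at most the probability that the decreasing rearrangement of $\xi$ lies in $S$. Sorting does not increase distances, so this event forces $|\xi/n-\bar x|\ge\eta/2$. By Hoeffding's inequality its probability is at most $2d\,e^{-n\eta^2/2}$.\qedhere
\end{itemize}
\end{proof}

\section{An exceptional blow-up}\label{sec:exceptional}

In this section we show that a double root can produce a constant amount of negative mass, even in the Schur basis. Attach a pendant edge to each of the five vertices of degree $3$ in $K_{3,5}$, and let $G$ be the line graph of the result. Then $G$ is connected and claw-free, with $k=20$ and $d=5$. Number the pendant edges $1,\ldots,5$.

\begin{thm}\label{thm:exceptional}
For this graph, $\liminf_{N\to\infty}\nm_s(G[N,\ldots,N])>0$.
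\end{thm}

We start by locating the roots near the constant weight $\mathbf 1=(1,\ldots,1)$. Write $y=\epsilon(\mathbf1)$.

\begin{lem}\label{lem:double}
We have $y_1>y_2>y_3>y_4=y_5=1$. For complex $\tau$ near $0$, write the two entries of $\epsilon(e^\tau)$ near $1$ as $e^{\sigma\pm\omega}$, with $\sigma$ and $\omega$ near $0$. Then $\sigma$ and $\omega^2$ are holomorphic in $\tau$, and
\[
\omega^2=q(\tau)+O(|\tau|^3),\qquad\text{where}\quad q(\tau)=\frac1{20}\sum_{j=1}^5\Big(\tau_j-\frac{\tau_1+\cdots+\tau_5}5\Big)^2.
\]
\end{lem}

\begin{proof}
Summing over the matchings $M$ of $K_{3,5}$,
\begin{equation}\label{eq:example}
\prod_{i=1}^5\big(1+z-\epsilon_i(e^\tau)\big)=\sum_M(-1)^{|M|}\prod_{v\in M}e^{\tau_v}\prod_j(1+z-e^{\tau_j}),
\end{equation}
where $j$ runs over the pendant edges disjoint from $M$. At $\tau=0$ this is $z^2(z^3-15z^2+60z-60)$. The cubic takes the values $-60,8,-10,40$ at $z=0,2,5,10$, so it has three distinct positive roots.

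Near the origin, \eqref{eq:example} is therefore a holomorphic unit with value $-60$ times a monic quadratic in $z$ with holomorphic coefficients. The lowest-order part of \eqref{eq:example} comes from the matchings of size $3$, and equals $-6e_2(z-\tau_1,\ldots,z-\tau_5)$. So the lowest-order part of the quadratic is
\[
z^2-\tfrac25e_1(\tau_1,\ldots,\tau_5)z+\tfrac1{10}e_2(\tau_1,\ldots,\tau_5),
\]
whose discriminant is $4q(\tau)$. Since $\sigma$ and $\omega^2$ are holomorphic symmetric functions of the two roots, the lemma follows.
\end{proof}

The form $q$ has rank $4$, and this is the source of the negativity. Write $\sinc x=(\sin x)/x$.

\begin{lem}\label{lem:sinc}
If $Q$ is a positive definite quadratic form on $U$, then
\[
\int_Ue^{-Q(t)/2}\sinc\big(b\sqrt{q(t)}\big)\,dt<0\qquad\text{for some }b>0.
\]
\end{lem}

\begin{proof}
Let $R=\sqrt{q(t)}$, where $t$ has density proportional to $e^{-Q(t)/2}$. Since $q$ has rank $4$ on $U$, we have $\EE R^{-3}<\infty$. Put $\phi(b)=\EE\sinc(bR)$. For $a>0$,
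\[
\int_0^\infty b^2e^{-ab}\phi(b)\,db=\EE\frac{2a}{(a^2+R^2)^2}.
\]
The fraction is at most $R^{-3}$, so the right side tends to $0$ as $a\to0$. But $\phi$ is continuous with $\phi(0)=1$. If $\phi$ were nonnegative, the left side would be positive and would increase as $a$ decreases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Here $\alpha=N\mathbf1$ and $n=20N$. Consider partitions
\[
\lambda=Ny+\sqrt N\,u,
\]
where $u$ lies in a compact subset of $\{u\in\RR^5:\sum_iu_i=0,\ u_4>u_5\}$. All estimates below are uniform in $u$.

We compute $[w^\alpha]s_\lambda(\epsilon(w))$ from \eqref{eq:cauchy} with $\rho=\mathbf1$. By Lemma~\ref{lem:far} and homogeneity, for each fixed $\delta>0$ the region $|\theta|\ge\delta$ contributes $O(e^{-cN}y^\lambda)$.

For $|\theta|<\delta$, expand the numerator of the bialternant formula along the columns of $\epsilon_4$ and $\epsilon_5$. Each $2\times2$ minor, divided by $\epsilon_4-\epsilon_5$, is a sum of $O(N)$ monomials. If $\delta$ is small, every term is $O(e^{-cN}y^\lambda)$ except the one which gives the three largest exponents to $\epsilon_1,\epsilon_2,\epsilon_3$ in order. Thus, with $g=\lambda_4-\lambda_5+1$,
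\begin{equation}\label{eq:main-term}
s_\lambda(\epsilon)=D\,\epsilon_1^{\lambda_1}\epsilon_2^{\lambda_2}\epsilon_3^{\lambda_3}e^{(\lambda_4+\lambda_5)\sigma}\frac{\sinh g\omega}{\sinh\omega}+O(e^{-cN}y^\lambda),
\end{equation}
where $D=\prod_{i\le3,\,j>i}(1-\epsilon_j/\epsilon_i)^{-1}$ is continuous in $\theta$ and positive at $0$.

Define the holomorphic functions
\begin{align*}
\Phi(\tau)&=\sum_{i\le3}y_i\log\frac{\epsilon_i(e^\tau)}{y_i}+2\sigma-\sum_v\tau_v,\\
\Psi_u(\tau)&=\sum_{i\le3}u_i\log\frac{\epsilon_i(e^\tau)}{y_i}+(u_4+u_5)\sigma.
\end{align*}
Both vanish at $0$ and are real for real $\tau$. Let $\psi_u$ be the linear part of $\Psi_u$.

For $\tau\in U$, let $\beta_1,\beta_2,\beta_3,\beta$ be the derivatives at $0$, in the direction $\tau$, of $\log\epsilon_1,\log\epsilon_2,\log\epsilon_3,\sigma$. Differentiating the identity $\epsilon_1+\epsilon_2+\epsilon_3+2e^\sigma\cosh\omega=\sum_ve^{\tau_v}$ shows that $\Phi$ has no linear part, and that its Hessian is
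\[
Q(\tau)=\sum_v\tau_v^2-\sum_{i\le3}y_i\beta_i^2-2\beta^2-2q(\tau).
\]
By Lemma~\ref{lem:double}, the logarithmic derivatives in Lemma~\ref{lem:hessian} are $\beta_1,\beta_2,\beta_3$ and $\beta\pm\sqrt{q(\tau)}$. So $Q$ is positive definite on $U$.

The main term of \eqref{eq:main-term}, multiplied by $e^{-\ii\alpha\cdot\theta}$, is
\[
D\,g\,y^\lambda\cdot\exp\big(N\Phi(\ii\theta)+\sqrt N\,\Psi_u(\ii\theta)\big)\frac{\sinh g\omega}{g\sinh\omega}.
\]
Substitute $\theta=t/\sqrt N$. The last fraction is an average of $g$ exponentials $e^{j\omega}$ with $|j|<g$, and $g|\omega|=O(|t|)$. So for small $\delta$, the expression after the dot is bounded by $e^{-Q(t)/4+O(|t|)}$. Dominated convergence gives
\begin{equation}\label{eq:local}
[w^\alpha]s_\lambda(\epsilon(w))=C\,N^{-19/2}g\,y^\lambda\big(K(u)+o(1)\big),
\end{equation}
where $C>0$ is a constant and
\[
K(u)=\int_Ue^{-Q(t)/2}\cos(\psi_u(t))\sinc\big((u_4-u_5)\sqrt{q(t)}\big)\,dt.
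\]

At $u=(0,0,0,b/2,-b/2)$ we have $\psi_u=0$, so $K(u)<0$ for a suitable $b>0$ by Lemma~\ref{lem:sinc}. By continuity, $K$ is at most a negative constant on a small closed ball around this point in the hyperplane $\sum_iu_i=0$. The number of partitions $\lambda$ with $u$ in this ball is of order $N^2$. For large $N$, each has $[s_{\lambda'}]X_{G[\alpha]}<0$.

It remains to estimate the mass of each such coefficient. We write $\asymp$ for equality up to bounded positive factors. Put $l_i=\lambda_i+5-i$. The formula $f^\lambda/n!=\prod_{i<j}(l_i-l_j)/\prod_il_i!$ and Stirling's formula give
\[
\frac{f^\lambda}{n!}\,y^\lambda\asymp N^{-1/2}\frac{y^\lambda}{\lambda!}\asymp N^{-3}(e/N)^n\qquad\text{and}\qquad\alpha!\asymp N^{10}(N/e)^n.
\]
Since $g\asymp N^{1/2}$ and $f^{\lambda'}=f^\lambda$, Lemma~\ref{lem:coeff} and \eqref{eq:local} yield
\[
\frac{f^{\lambda'}}{n!}\,\big|[s_{\lambda'}]X_{G[\alpha]}\big|\asymp N^{-3+10-19/2+1/2}=N^{-2}.
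\]
Summing over these partitions proves the theorem.
\end{proof}

\end{document}
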